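# Frozen and chaotic percolation on interdependent networks with a fraction of antagonistic interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase diagram of two interdependent Poisson networks with a fraction $q$ of antagonistic nodes is known from the linear stability of two averaged equations. Here we study the steady states of the networks themselves, for any number of layers and arbitrary random Boolean rules. We prove that every steady state obeys the averaged equations, and we find a sharp criterion for the converse. If the largest eigenvalue $\lambda$ of an explicit damage matrix is at most one, message passing reaches the steady state. If $\lambda>1$, perturbing an arbitrarily small fraction of the nodes leaves no steady state near the old one, and no local dynamics reaches a steady state in a time up to a constant times $\ln N$. For two networks the averaged solution is stable when an explicit quantity $\Lambda$ is smaller than $(1-2q)^{-2}$, but it is reached only when $\Lambda\le1$. Hence for every $0<q<1$ the known coexistence phase contains a chaotic phase.

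**Keywords** Percolation · Antagonistic interactions · Interdependent networks · Damage spreading

## 1 Introduction

Interactions between networks can change the nature of the percolation transition. In interdependent networks, where a node works only if it is connected in every layer, the giant cluster appears discontinuously [1,2]. For two Poisson networks this has been proved rigorously [3,4].

Networks can also compete. Zhao and Bianconi introduced antagonistic nodes [5], and then mixed a fraction $q$ of them with interdependent nodes [6]. They found bistability for $q<2/5$ and $q>2/3$, and a broad phase in which both networks percolate. They proposed the extension to many networks and general Boolean rules as an open problem. Later work considered other antagonistic couplings [7,8], and models in which the size of the giant cluster oscillates or becomes chaotic [7,9,10].

The phase diagram of [6] presumes that a stable solution of the averaged equations describes a steady state of the nodes. With mixed interactions this needs to be checked. A local change switches some nodes on and others off, and the two effects can cancel in the average while the change keeps spreading.

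This mechanism is familiar from random Boolean networks [11] and from "bug proliferation" in message passing [12]. On infinite trees it decides whether a recursion is determined by the tree alone [13,14]. On random graphs, message passing is known to converge under a suitable stability condition [15], and our Theorem 2 is a result of that type. The fixed points of sparse Boolean networks have been studied in [16]. To our knowledge, none of these works constrains all the steady states of a percolation problem, where links are undirected and connectivity is a global condition.

In this paper we obtain such constraints, for any number of Poisson layers and any distribution of rules. We show that all steady states satisfy the averaged equations (Theorem 1). We then show that a solution in which all layers percolate can be reached locally if and only if $\lambda\le1$ (Theorems 2–4). The last step uses the overlap-gap method [17,18]; see [19] for a related argument on isolated solutions. The gap itself is the main new result. For the model of [6] we obtain a new critical line in closed form, present for every $0<q<1$.

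Section 2 reviews the two-network model. Section 3 defines the general model and characterizes its steady states. Sections 4 and 5 treat the frozen and the chaotic phase. Section 6 gives the phase diagram as a function of $q$, and Section 7 the conclusions.

## 2 Percolation on two networks with antagonistic nodes

In the model of [6], two Poisson networks A and B of average degrees $z_A,z_B$ share $N$ nodes. Each node is antagonistic with probability $q$ and interdependent otherwise. A node is active in A when two conditions hold:

- *(i)* one of its neighbours in A belongs to the percolating cluster of A;
- *(ii)* none of its neighbours in B (if it is antagonistic), or at least one of them (if it is interdependent), belongs to the percolating cluster of B.

The rule for B is symmetric. Averaging on a tree gives, for the fractions of active nodes,

$$S_A=(1-e^{-z_AS_A})\,h(z_BS_B),\qquad S_B=(1-e^{-z_BS_B})\,h(z_AS_A),\tag{1}$$

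where $h(x)=qe^{-x}+(1-q)(1-e^{-x})$. The phases of [6] are the linearly stable solutions of Eqs. (1).

## 3 Percolation on $M$ networks with Boolean rules

### 3.1 Steady states

We take $M$ independent networks $G_a$ on $N$ nodes. Each pair is linked in $G_a$ with probability $1-e^{-z_a/N}$, so the average degree tends to $z_a$.

Each node $i$ draws independently, from a distribution $P$, a *rule* $f_i=(f_i^1,\dots,f_i^M)$. Here $f_i^a$ is a Boolean function of $X=(X^1,\dots,X^M)\in\{0,1\}^M$ that does not depend on $X^a$. We put $F_i^a(X)=X^af_i^a(X)$. In Section 2, $f^A=1-X^B$ for antagonistic nodes and $f^A=X^B$ for interdependent ones.

A *state* $K=(K_1,\dots,K_M)$ lists the active nodes of each layer. Its densities are $S_a(K)=|K_a|/N$, and the distance between two states is $\Delta(K,K')=\sum_a|K_a\triangle K'_a|/N$. The *input* $X_i^a$ equals 1 if $i$ has a $G_a$-neighbour in $K_a$, and 0 otherwise. Node $i$ is *violated* if $\mathbf 1\{i\in K_a\}\ne F_i^a(X_i)$ for some $a$.

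A state is **$\eta$-steady** if

- *(i)* at most $\eta N$ nodes are violated;
- *(ii)* each $K_a$ induces at most $\eta N$ connected components in $G_a$.

Condition (ii) excludes states made of small clusters that sustain themselves. An exact steady state, with at most one cluster per layer, is $\eta$-steady for every $\eta\geq 1/N$.

We write "w.h.p." for "with probability tending to one as $N\to\infty$". The symbol $\omega(x)$ denotes any quantity that vanishes as $x\to0$, uniformly for large $N$. Vectors are measured in the maximum norm.

### 3.2 The averaged equations and the damage matrix

Given densities $S$, let $\pi_S$ be the law of $X$ with independent components of mean $u_a=1-e^{-z_aS_a}$. Averaging over $X\sim\pi_S$ and $f\sim P$, Eqs. (1) generalize to

$$S_a=\Psi_a(S):=\langle F^a(X)\rangle .\tag{2}$$

We say that $b$ is *pivotal* for $F^a$ if flipping $X^b$ changes $F^a(X)$. At a solution $S^*$ of Eq. (2) we define the *damage matrix*

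$$T_{ab}=z_b(1-u_b)\Pr[\,b\text{ is pivotal for }F^a\,],\tag{3}$$

and we call $\lambda$ its spectral radius. The Jacobian of $\Psi$ has the same form, except that each pivotal event is counted with its sign. If $S^*_a>0$, then

$$T_{aa}=\frac{z_aS_a^*}{e^{z_aS_a^*}-1}<1.\tag{4}$$

We call $S^*$ a *coexistence solution* if all $S_a^*>0$. We call it *regular* if in addition $T$ is irreducible and $P$ is not concentrated on a single rule. For $0<q<1$ every coexistence solution of Eqs. (1) is regular.

### 3.3 Every steady state obeys the averaged equations

**Theorem 1.** *For every $t>0$ there is $\eta>0$ such that w.h.p. every $\eta$-steady state satisfies $|\Psi(S(K))-S(K)|\le t$.*

By compactness, the densities of all steady states are therefore close to solutions of Eq. (2). The proof uses a comparison with directed graphs, as in [20].

**Lemma 1.** *Fix a set of $k=sN$ nodes in a layer of parameter $z$. The probability that the set is connected is at most $(1-e^{-zs})^{k-1}$. The probability that it has at most $\eta N$ components is at most $e^{\omega(\eta)N}(1-e^{-zs})^k$.*

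*Proof.* Fix $r$ roots in the set and explore from them. Each pair is examined at most once, always from a reached node towards an unreached one. The reached set therefore has the same law as in a directed graph with independent arcs of the same probability.

In that graph, if all nodes are reached, then each non-root has an incoming arc. These events are independent, so the probability is at most $(1-e^{-zs})^{k-r}$. The first claim is the case $r=1$. For the second, take $r=\min(k,\lfloor\eta N\rfloor)$. Both the number of choices of roots and $(1-e^{-zs})^{-r}$ are at most $e^{\omega(\eta)N}$. ∎

*Proof of Theorem 1.* Fix sets $K_a$ with densities $S$, and a table of inputs $(X_i^a)$. The inputs $X_i^a$ of the nodes outside $K_a$ are independent, have mean $u_a$, and are independent of the links inside $K_a$.

Under condition (ii), at most $\eta N$ nodes of $K_a$ have $X_i^a=0$. Since $1-u_a\ge e^{-z_a}$, Lemma 1 gives

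$$\Pr[K\text{ has these inputs and satisfies (ii)}]\le e^{\omega(\eta)N}\prod_i\pi_S(X_i).\tag{5}$$

Given the rules and the table, at most $e^{\omega(\eta)N}$ states satisfy (i). Each of them has $|N^{-1}\sum_iF_i^a(X_i)-S_a|\le\eta$. Summing Eq. (5) over tables, the expected number of $\eta$-steady states with densities $S$ is at most

$$e^{\omega(\eta)N}\Pr\Big[\,\Big|\frac1N\sum_iF_i^a(X_i)-S_a\Big|\le\eta\ \text{ for all }a\Big],\tag{6}$$

where now the pairs $(f_i,X_i)$ are independent with law $P\otimes\pi_S$. If $|\Psi(S)-S|>t\ge2\eta$, Hoeffding's inequality bounds this probability by $e^{-t^2N/2}$. There are at most $(N+1)^M$ values of $S$, so the claim follows for small $\eta$. ∎

## 4 Percolation in the frozen phase

We use the message-passing iteration of [5]. The message $m^a_{i\to j}(n+1)$ equals $F_i^a(\tilde X)$. Here $\tilde X^b=1$ if at time $n$ node $i$ receives a message 1 in layer $b$, leaving out the message from $j$ in layer $a$. The same formula with nothing left out defines the state $K(n+1)$. The initial messages are independent, with means $S_a(0)$.

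In an *$\varepsilon$-perturbation*, each node independently with probability $\varepsilon$ draws a new rule from $P$. Theorems 2 and 3 also hold, with the same proofs, if these nodes fail instead ($f\equiv0$).

**Theorem 2.** *Let $S^*$ solve Eq. (2) with $\lambda<1$, or be a regular coexistence solution with $\lambda=1$. Start from $S(0)=S^*$. For every $\eta>0$ and every sufficiently large fixed $n$, w.h.p. $K(n)$ is $\eta$-steady and $|S(K(n))-S^*|\le\eta$.*

*If $\lambda<1$, the same holds for any $S(0)$ whose iterates under $\Psi$ tend to $S^*$. Moreover, for small $\varepsilon$, the run started from $S^*$ gives on the $\varepsilon$-perturbed network an $\eta$-steady state within distance $O(\varepsilon)$ of the unperturbed one.*

*Proof.* The multiplex converges locally in probability to a Poisson tree [21]. At fixed $n$, empirical frequencies therefore converge to probabilities on the tree, where incoming messages are independent and their numbers are Poisson. In particular $S(n+1)=\Psi(S(n))$.

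Consider two message fields with means $S$ and $S'$. Let $d_b^-$ and $d_b^+$ be the probabilities of the pairs $(1,0)$ and $(0,1)$ in layer $b$, and let $d_b=d_b^-+d_b^+$. The inputs differ with probability

$$\Pr[\tilde X^b\ne\tilde X'^b]=e^{-z_bS_b'}(1-e^{-z_bd_b^-})+e^{-z_bS_b}(1-e^{-z_bd_b^+}).$$

Change $\tilde X$ into $\tilde X'$ one layer at a time. Since the layers are independent, after one update

$$d^{\rm new}_a\le\sum_b\big(T_{ab}+\omega(|S-S^*|+|S'-S^*|)\big)\,d_b.\tag{7}$$

Apply this to the fields $m(n)$ and $m(n+1)$. If $\lambda<1$, there is a vector $\ell>0$ with $\ell T\le\lambda'\ell$ for some $\lambda'<1$, so $d(n)\to0$. If $\lambda=1$ and $S=S'=S^*$, then $d_b^\pm=d_b/2$, and the same computation gives

$$d^{\rm new}_a\le\sum_bT_{ab}\,\frac{2}{z_b}\,(1-e^{-z_bd_b/2}).$$

With $\ell T=\ell$ and $\ell>0$, the quantity $\ell\cdot d$ decreases at each step by at least a constant times $|d|^2$. Again $d(n)\to0$.

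Call a node *quiet* if no message on its links changes between times $n$ and $n+1$. The fraction of nodes that are not quiet is $O(|d(n)|)+o(1)$.

A quiet node $i$ has $\tilde X_i=X_i$ in the state $K(n+1)$. Indeed, a message 1 comes from an active neighbour. Conversely, an active neighbour that sends 0 must be receiving its only message 1 from $i$, and then $i$ receives a message 1 from another neighbour. So quiet nodes are not violated.

In an active component made of quiet nodes, tracing the messages 1 backwards gives an endless non-backtracking walk, so the component contains a cycle. W.h.p. there are only $o(N)$ disjoint cycles, because $o(N)$ nodes lie on cycles of any bounded length. Hence $K(n+1)$ is $\eta$-steady for large $n$.

Finally, compare the perturbed and unperturbed runs from the same initial messages. Eq. (7) holds with an extra term $\varepsilon$, and $|S'-S^*|\le|d|$. By induction $d(n)=O(\varepsilon)$ for all $n$. The perturbed run thus stays in the region where Eq. (7) contracts, and it becomes steady by the argument above. ∎

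## 5 Percolation in the chaotic phase

Throughout this section $S^*$ is a regular coexistence solution with $\lambda>1$.

**Theorem 3.** *There is $\delta>0$ with the following property. For every $\tau>0$ there is $\eta>0$ such that, for each $0\le\varepsilon\le\delta$, w.h.p. there is no pair $(K,K')$ with $K$ $\eta$-steady for the original rules, $K'$ $\eta$-steady for the $\varepsilon$-perturbed rules, and*

$$|S(K)-S^*|\le\delta,\qquad\Delta(K,K')\le\delta,\qquad\Delta(K,K')+\varepsilon\ge\tau.$$

*More precisely, outside one event of probability $o(1)$ that does not depend on $\varepsilon$, such a pair exists with probability $e^{-\Omega(N)}$, uniformly in $\varepsilon$.*

For $\varepsilon=0$, two steady states near $S^*$ are thus either almost identical or more than $\delta$ apart. For any fixed $0<\varepsilon\le\delta$, every steady state of the perturbed network is more than $\delta$ away from every old one near $S^*$.

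### 5.1 Two properties of the networks

W.h.p. the sum of the squared degrees is $O(N)$. By the Cauchy–Schwarz inequality, every set of $xN$ nodes then meets $O(\sqrt x\,N)$ links. We call this the *degree bound*.

**Lemma 2.** *Let $0<\zeta\le s_0/2$. There is $\delta_1>0$ such that w.h.p. the following holds for every $\delta_1$-steady state and every layer with $S_a\ge s_0$. After the removal of any set $D\subset K_a$ of at most $\delta_1N$ nodes, a component with at least $|K_a|-\zeta N$ nodes remains.*

*Proof.* Take $\delta_1\le\zeta/2$. By the degree bound, $K_a\setminus D$ has at most $\omega(\delta_1)N$ components. If none is large enough, they can be grouped into two sets with no links between them, of sizes $l_1N,l_2N\ge\zeta N/2$.

Put $x_j=z_al_j$. The probability of no links between the two sets is

$$e^{-z_al_1l_2N}=(e^{-x_2/2})^{l_1N}(e^{-x_1/2})^{l_2N}.$$

Apply Lemma 1 to each set, and sum over $D$ and over the partitions. The binomial theorem bounds the total probability by $e^{\omega(\delta_1)N}B^{|K_a\setminus D|}$, where

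$$B=(1-e^{-x_1})e^{-x_2/2}+(1-e^{-x_2})e^{-x_1/2}=(1-e^{-x_1-x_2})\,\frac{\sinh\frac{x_1}2+\sinh\frac{x_2}2}{\sinh\frac{x_1+x_2}2}.$$

Since $\sinh$ is strictly superadditive, $B\le u_ae^{-\nu}$ for some $\nu=\nu(\zeta)>0$. The event depends only on the links inside $K_a$, so Eqs. (5) and (6) gain a factor $e^{-\nu\zeta N}$. The expected number of such states is at most $e^{(\omega(\delta_1)-\nu\zeta)N}$, which vanishes for small $\delta_1$. ∎

Let $E$ be the set of perturbed nodes. Let $L(V)$ be the number of links, in all layers, with both ends in a set $V$.

**Lemma 3.** *For every $\kappa>0$ there is $\delta_2>0$ such that, for $\varepsilon\le\delta_2$ and any fixed $\tau>0$, with probability $1-e^{-\Omega(N)}$ every set $V$ with $|V|\le\delta_2N$ and $|V|+\varepsilon N\ge\tau N$ satisfies*

$$L(V)+|V\cap E|\le|V|+\kappa(|V|+\varepsilon N).$$

*Proof.* Put $v=|V|$ and $\rho=v/N+\varepsilon$. The left side is a sum of independent indicators with mean $O(\rho v)$. By Chernoff's bound, it exceeds $v+\kappa\rho N$ with probability at most $(C\rho)^{v+\kappa\rho N}$, for a constant $C\geq 1$.

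There are at most $(eN/v)^v\le(e/\rho)^ve^{\rho N}$ sets of size $v$. The product is at most $[e^2C(C\rho)^\kappa]^{\rho N}$, which is below $e^{-\tau N}$ for small $\delta_2$. Summing over $v$ completes the proof. ∎

### 5.2 Proof of Theorem 3

A pair of nearby steady states requires damage that exactly reproduces itself, while typical damage grows by a factor $\lambda$. We show that the resulting large deviation is too costly for any pair to exist.

We choose small constants in the order $\theta,\kappa,\delta,\eta$. Constants in $O(\cdot)$ depend only on the model and on $S^*$. We assume the degree bound, Lemmas 2 and 3, and $|E|\le(\varepsilon+\eta)N$. Only the first two are needed outside an exponentially small event, and they do not involve $\varepsilon$.

**Step 1: labels.** Let $(K,K')$ be a pair as in the theorem. In each layer, dropping the index $a$, let $K^0$ be the largest component of $K\cap K'$, and put

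$$C=(K\cap K')\setminus K^0,\quad D^-=K\setminus K',\quad D^+=K'\setminus K,\quad Y=C\cup D^-\cup D^+.$$

Denote the densities of these five sets by $s^0,c,d^-,d^+,y$, and let $d=d^-+d^+$.

Run a breadth-first search in $K\cup K'$ from the set $K^0$. Do the same from one *root* in each of the other components, of which there are at most $2\eta N$. Every non-root node that has a neighbour in $Y$ but none in $K^0$ receives a *parent* in $Y$. This is its search parent if the node lies in $Y$, and any neighbour in $Y$ otherwise. The links to parents are all distinct.

Each node gets a label $\varphi$:

- $\varphi=1$ if it has a neighbour in $K^0$;
- $\varphi=-,\ +$ or $*$ if it has a parent in $D^-,\ D^+$ or $C$, respectively;
- $\varphi=0$ otherwise.

Let $Z$ be the set of nodes with a parent. Put $n_Z=\sum_a|Z_a|$, $V=\bigcup_a(Y_a\cup Z_a)$ and $\rho=\sum_ay_a+\varepsilon$, so that $\rho\ge\tau$. By Lemma 2 and the degree bound, we can choose $\delta$ so small that $|V|/N$ and $\varepsilon$ are at most $\min(\kappa,\delta_2)$. Then $\rho=O(\kappa)$ and $s^0=S^*+O(\kappa)$.

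The labels $1,*,-,+,0$ predict the pair of inputs $(\hat X,\hat X')=(1,1),(1,1),(1,0),(0,1),(0,0)$, respectively. The prediction is correct except at roots and at *misread* nodes. These are the nodes with label $-$ and a neighbour in $K'$, or with label $+$ and a neighbour in $K$.

Call a node *bad* if it is a root in some layer or is violated in either state. There are $O(\eta N)$ bad nodes.

**Step 2: few nodes are misread.** Suppose that a node is not bad, is not in $E$, and has all its labels in $\{0,1\}$. It then has the same activities in both states. Wherever it is active its label is 1, so it lies in $K^0$. Such a node is not in $V$, and therefore

$$|V|\le n_Z+|V\cap E|+O(\eta N).$$

The set $V$ contains the $n_Z$ parent links and some number $r$ of other links. Since $|V|+\varepsilon N\ge\tau N/M$, Lemma 3 gives

$$r=O(\kappa)(n_Z+\varepsilon N)+O(\eta N).$$

In one layer, let $B^-$ be the set of nodes of $K'$ with label $-$. Contract $K^0$ to a point and restrict the search forest to $K'$. Each node of $B^-$ is the top of a separate tree, because its parent is not in $K'$. Further links to $K^0$ merge no trees, and each of the $r$ other links merges at most two trees into one. As $K'$ has at most $\eta N$ components, $|B^-|\le r+\eta N$.

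A misread node $i$ with label $-$ has a neighbour $j\in Y\cap K'$, which is not its parent. Either $ij$ is one of the $r$ other links, or $i$ is the parent of $j$. In the second case, either $i\in K'$ and so $i\in B^-$, or $i\in D^-$ and so $j\in B^-$. There are thus at most $2r+2|B^-|$ such nodes.

The label $+$ is symmetric. The number of misread nodes, summed over layers, is therefore

$$\mu=O(\kappa)(n_Z+\varepsilon N)+O(\eta N).\tag{8}$$

**Step 3: the probability of a description.** A *description* consists of the sets $K^0,C,D^\pm$ and the labels, in every layer. In one layer put $u^0=1-e^{-zs^0}$ and define the weights

$$p(1)=u^0,\quad p(0)=(1-u^0)e^{-zy},\quad p(\pm)=(1-u^0)zd^\pm,\quad p(*)=(1-u^0)zc.$$

A fixed description imposes conditions on three disjoint families of node pairs.

- *Pairs meeting $K^0$.* The set $K^0$ is connected, which has probability at most $(u^0)^{|K^0|-1}$ by Lemma 1. Every other node contributes $u^0$ if its label is 1, and $1-u^0$ otherwise.
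- *Pairs between $Y$ and the nodes outside $Y$ with label 0.* These are not linked, which gives $e^{-zy}$ per node. Inserting this factor also for the nodes of $Y$ with label 0 costs at most $e^{zy^2N}$.
- *Parent links.* They are distinct, and each is present with probability at most $z/N$. Summing over the choice of parents gives $zd^\pm$ or $zc$ per node of $Z$.

The five weights sum to $1+O(y^2)$. Let $\bar p_a$ be the normalized weights of layer $a$. Then

$$\Pr[\text{the description occurs}]\le e^{O(\rho^2)N+O(1)}\prod_{i,a}\bar p_a(\varphi_i^a).\tag{9}$$

**Step 4: the number of descriptions.** Fix the labels and both sets of rules. Once the misread nodes are specified, $K$ and $K'$ are determined outside the bad nodes. They in turn determine $K^0=K\cap K'\cap\{\varphi=1\}$.

The misread nodes lie in the sets $Z_a$, so they can be chosen in at most $\kappa^{-\mu}(1+\kappa)^{n_Z}$ ways. By Eq. (8), the number of descriptions that we need to consider is at most

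$$\exp\big[\omega(\kappa)(n_Z+\varepsilon N)+\omega(\eta)N\big].\tag{10}$$

**Step 5: self-consistency is a large deviation.** Let $\ell>0$ satisfy $\ell T=\lambda\ell$. For node $i$ write $A^a=F_i^a(\hat X_i)$ and $A'^a=F_i'^a(\hat X_i')$, where $F'$ is the perturbed rule. Define

$$g_i=\sum_a\ell_a\Big[\mathbf 1\{A^a\ne A'^a\}-\mathbf 1\{A^a=A'^a=1,\ \varphi_i^a\ne1\}\Big].$$

This quantity depends only on the labels and rules of $i$. If $i$ is neither bad nor misread, the two indicators are those of $i\in D_a^-\cup D_a^+$ and of $i\in C_a$. Every description under consideration therefore satisfies

$$\sum_ig_i\le N\,\ell\cdot(d-c)+O(\kappa)(n_Z+\varepsilon N)+O(\eta N).\tag{11}$$

Now let the labels be independent with laws $\bar p_a$, as Eq. (9) allows. Then $g_i=0$ unless $i$ is perturbed or has a label in $\{-,+,*\}$. One such event has probability $O(\rho)$, and two together have probability $O(\rho^2)$. Up to errors $O(\kappa\rho)$, the single events contribute to the mean $\langle g\rangle$ as follows:

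- a label $\pm$ in layer $b$ contributes $\sum_a\ell_aT_{ab}d_b$;
- a label $*$ in layer $b$ contributes $-\ell_bT_{bb}c_b$;
- a perturbation contributes $\varepsilon\,\ell\cdot\sigma$, where $\sigma_a$ is the probability that the old and new rules give different values of $F^a(X)$ for $X\sim\pi_{S^*}$.

Regularity gives $\sigma\ne0$. Using $\lambda>1$ and Eq. (4), for small $\kappa$ we obtain

$$\langle g\rangle-\ell\cdot(d-c)=(\lambda-1)\,\ell\cdot d+\sum_b\ell_b(1-T_{bb})c_b+\varepsilon\,\ell\cdot\sigma+O(\kappa\rho)\ge\gamma\rho,\tag{12}$$

where $\gamma>0$ depends only on the model and on $S^*$.

Let $n_i$ be the number of layers in which $i$ has a label in $\{-,+,*\}$, so that $n_Z=\sum_in_i$. Both $g_i$ and $n_i$ are bounded, and they vanish except with probability $O(\rho)$. Hence, for $0<\theta\le1$,

$$\big\langle e^{-\theta g_i+\omega(\kappa)n_i}\big\rangle\le\exp\big[-\theta\langle g\rangle+O(\theta^2\rho)+\omega(\kappa)\rho\big].$$

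We multiply Eqs. (9) and (10), bound the indicator of Eq. (11) by $e^{\theta(\text{right side}-\text{left side})}$, and sum over labels and rules. By Eq. (12), the expected number of occurring descriptions with given densities is at most

$$\exp\Big\{N\big[-\theta\gamma\rho+O(\theta^2)\rho+\omega(\kappa)\rho+\omega(\eta)\big]+O(1)\Big\}.$$

Choose $\theta$, and then $\kappa$, so that the first three terms sum to at most $-\theta\gamma\rho/2$. This fixes $\delta$, independently of $\tau$. Then choose $\eta$ so that $\omega(\eta)\le\theta\gamma\tau/4$. Since $\rho\ge\tau$ and the densities take polynomially many values, the theorem follows. ∎

### 5.3 Local dynamics do not reach a steady state

A *procedure* maps the networks, the rules and an independent random seed to a state. Given the networks and the seed, let $b_i$ be the largest number of activities that can change when only the rule of node $i$ changes. We call the procedure *insensitive* if $\sum_ib_i^2/N^2\to0$ in probability.

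This class contains every dynamics in which information moves by at most one link per step, run from an initial condition independent of the rules for

$$n\le\beta\,\frac{\ln N}{\ln z},\qquad z=\sum_az_a,\quad\beta<\tfrac12$$

steps. Memory, noise, damping and the update order are arbitrary. Indeed, $b_i$ is at most $M$ times the size of the ball of radius $n$ around $i$. Comparison with a branching process of mean $z>1$ gives $\langle b_i^2\rangle=O(z^{2n})=o(N)$.

**Theorem 4.** *There are $\delta,\eta>0$ such that any insensitive procedure returns an $\eta$-steady state with $|S-S^*|\le\delta$ with probability tending to zero.*

*Proof.* Take $\delta$ and $\eta$ from Theorem 3 with $\tau=\delta/4$. Condition on the networks and the seed, and let $p$ be the conditional probability of success. Let $K$ and $K^\varepsilon$ be the outputs for the original and the perturbed rules.

The function $\phi(\varepsilon)=\varepsilon+\langle\Delta(K,K^\varepsilon)\rangle$ satisfies $\phi(0)=0$ and $\phi(\delta)\ge\delta$. When $\varepsilon$ increases by $1/N$, it changes by at most $1/N+\sum_ib_i/N^2=o(1)$. So some multiple $\varepsilon\le\delta$ of $1/N$ has $\phi(\varepsilon)=\delta/2+o(1)$.

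By the Efron–Stein inequality, the variance of $\Delta(K,K^\varepsilon)$ is $O(\sum_ib_i^2/N^2)=o(1)$. Hence $\delta/4\le\Delta+\varepsilon\le\delta$ with conditional probability $1-o(1)$.

Given $E$ and the rules outside $E$, the two outputs are independent and identically distributed. By Jensen's inequality, both succeed with probability at least $p^2$.

A pair excluded by Theorem 3 therefore exists with probability at least $\langle p^2\rangle-o(1)$. A union bound over the at most $N+1$ values of $\varepsilon$ shows that this probability is $o(1)$. Thus $\langle p\rangle\to0$. ∎

Theorems 2 and 4 together show that **a regular coexistence solution can be reached by local dynamics, in the sense above, if and only if $\lambda\le1$.**

## 6 Two Poisson networks with a fraction $q$ of antagonistic nodes

### 6.1 The critical line

We return to Eqs. (1), with $0<q<1$. Flipping $X^B$ always flips $f^A$, whatever the type of the node. Therefore

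$$T_{AB}=u_Az_B(1-u_B),\qquad T_{BA}=u_Bz_A(1-u_A).$$

The Jacobian of Eqs. (1) has the same diagonal as $T$, but its off-diagonal entries are multiplied by $1-2q$. If at most one network percolates, $T$ is triangular. All the linearly stable solutions of this kind are thus frozen.

We parametrize the coexistence solutions by $x_A=z_AS_A>0$ and $x_B=z_BS_B>0$:

$$z_A=\frac{x_A}{(1-e^{-x_A})\,h(x_B)},\qquad z_B=\frac{x_B}{(1-e^{-x_B})\,h(x_A)}.\tag{13}$$

Define

$$\alpha(x)=\frac1x-\frac1{e^x-1},\qquad R(x)=\frac{1}{\alpha(x)\,[\,q+(1-q)(e^x-1)\,]}.$$

By Eq. (4), $1-T_{aa}=x_a\alpha(x_a)$. Using Eq. (13) we find

$$\Lambda:=\frac{T_{AB}T_{BA}}{(1-T_{AA})(1-T_{BB})}=R(x_A)\,R(x_B).\tag{14}$$

We have $\lambda\le1$ exactly when $\Lambda\le1$. Linear stability requires only $(1-2q)^2\Lambda<1$. The new critical line is therefore

$$R(x_A)\,R(x_B)=1,\tag{15}$$

and the coexistence solutions fall into the three classes of Table 1.

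| Condition | Averaged equations | Network |
|---|---|---|
| $\Lambda\le1$ | stable | frozen: a steady state is reached |
| $1<\Lambda<(1-2q)^{-2}$ | stable | chaotic: no steady state is reached |
| $\Lambda>(1-2q)^{-2}$ | unstable | no steady state is reached |

**Table 1.** Coexistence solutions for $0<q<1$. The analysis of [6] does not distinguish the first two rows.

### 6.2 The order parameter

Start message passing from a coexistence solution, so that the densities stay constant. Let $2e_a(n)$ be the probability that a message of layer $a$ changes at step $n$. For $n\ge1$ this is also the fraction of nodes that change their activity in that layer. Initially $e_a(0)=S_a(1-S_a)$.

Put $\vartheta_a=(1-u_a)(1-e^{-z_ae_a})$ and $w_a=S_a/u_a$. At two consecutive times, the A-input is 1 both times with probability $u_A-\vartheta_A$. Independently, $f^A$ is 1 both times with probability $w_A-\vartheta_B$. Hence

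$$e_A(n+1)=w_A\vartheta_A+u_A\vartheta_B-\vartheta_A\vartheta_B,\tag{16}$$

and symmetrically for B.

This map $H$ sends the box $0\le e_a\le S_a$ into itself. It is increasing there, because $\vartheta_A<u_A$ and $\vartheta_B\le u_B(1-u_B)\le w_A$. Its linearization at zero is $T$, and $H(te)>tH(e)$ for $e>0$ and $0<t<1$. The last property allows at most one positive fixed point: if $e$ and $\tilde e$ are two of them, the largest $t$ with $t\tilde e\le e$ cannot be below one.

For $\Lambda>1$, the orbit of a small Perron vector of $T$ increases, while the orbit of $(S_A,S_B)$ decreases. Both converge to the positive fixed point $e^*$, and they enclose $e(n)$. In the chaotic phase a fraction $2e_a^*>0$ of the nodes thus switches at every step, in the limit $N\to\infty$ followed by $n\to\infty$, although $S_A$ and $S_B$ do not move.

### 6.3 The phase diagram as a function of $q$

- *Case $0<q<1$.* Since $R(0^+)=2/q$ and $R(\infty)=0$, the quantity $\Lambda$ takes values in the middle row of Table 1. The map $(x_A,x_B)\mapsto(\ln z_A,\ln z_B)$ has determinant $\alpha(x_A)\alpha(x_B)[1-(1-2q)^2\Lambda]$, which is positive there. So stable but chaotic solutions exist on an open set of average degrees, however small $q$ is. The window in Table 1 closes only at $q=0$ and $q=1$.

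- *Case $2/5\le q\le2/3$.* From $e^x-1>x+x^2/2$ we get $\alpha(x)>1/(2+x)$. In this range $q+(1-q)x\ge|1-2q|(2+x)$, so $|1-2q|R(x)<1$ for all $x>0$. Every coexistence solution is therefore linearly stable.

  It is also unique. The function $W(x)=\ln[x/(1-e^{-x})]$ has $W'=\alpha$, whereas $|(\ln h)'|=|1-2q|\,\alpha R<W'$. For two distinct solutions of Eq. (13), each of the differences $|W(x_A)-W(\tilde x_A)|$ and $|W(x_B)-W(\tilde x_B)|$ would be smaller than the other.

  By Theorems 1 and 4, when $\Lambda>1$ no insensitive procedure reaches any steady state in which both networks percolate. This happens in particular at the tip $z_A=z_B=1/q$ of the coexistence region, where $\Lambda\to4/q^2$.

- *Case $q<2/5$ or $q>2/3$.* The first-order lines of [6] at which a coexistence solution disappears by tangency are given by $\Lambda=(1-2q)^{-2}$. This value exceeds one. A frozen coexistence state that is followed towards such a line therefore always becomes chaotic before it collapses.

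For $z_A=z_B=z$ we can locate the chaotic window on the symmetric branch $x_A=x_B=x$. We have $\alpha<1/2$. We also have $(1/\alpha)'\le1$, which is equivalent to $\tanh(x/2)\le x/2$. Let $k>0$ with $k\ge|1-2q|$. At any root of $R(x)=1/k$,

$$(1-q)e^x=k/\alpha+1-2q>k\ge k\,(1/\alpha)'.$$

So $R$ crosses the level $1/k$ at most once, and downwards. Moreover $d\ln z/dx=\alpha[1+(2q-1)R]$ is positive on the stable part of the branch. The symmetric solution is thus stable for $z>z_s$, and frozen only for $z\ge z_f$.

The value $z_f$ follows from $R(x)=1$ and Eq. (13). For $2/5\le q\le2/3$ we have $z_s=1/q$, and otherwise $z_s$ follows from $R(x)=1/|1-2q|$. Table 2 lists these roots for $q=1/2$ and for the four values of $q$ considered in [6].

| $q$ | 0.3 | 0.45 | 0.5 | 0.6 | 0.8 |
|---|---|---|---|---|---|
| $z_s$ | 2.77 | 2.22 | 2 | 1.67 | 6.39 |
| $z_f$ | 3.13 | 3.82 | 4.16 | 5.18 | 11.46 |

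**Table 2.** The symmetric coexistence solution is stable but chaotic for $z_s<z<z_f$.

At $q=1/2$ the averaged equations decouple into two ordinary percolation problems with threshold $z=2$. Nevertheless, steady coexistence is reached only from $z\simeq4.16$, where $S_A=S_B\simeq0.41$ is already close to its maximum of $1/2$.

## 7 Conclusions

We have characterized the steady states of percolation on any number of Poisson networks coupled by random Boolean rules. All of them obey the averaged equations. Whether a regular coexistence solution can be reached, and whether it survives a small perturbation, is decided by the damage matrix and not by the Jacobian.

For the mixture of interdependent and antagonistic nodes, this adds the line (15) to the phase diagram of [6]. The robustness found there for $q<2/3$ concerns the sizes of the percolating clusters. The identity of the active nodes is more fragile: any fraction $0<q<1$ of antagonistic nodes creates a phase in which it does not settle.

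Three questions remain open. We have not decided whether steady states exist in the chaotic phase; we have shown that, if they do, they are isolated, fragile and out of reach of insensitive procedures. Theorem 4 covers local dynamics only up to logarithmic times. Finally, Eqs. (5) and (9) rely on Poisson layers, and other degree distributions will need a different counting argument.

## References

1. S. V. Buldyrev, R. Parshani, G. Paul, H. E. Stanley, S. Havlin, Nature **464**, 1025 (2010).
2. S.-W. Son, G. Bizhani, C. Christensen, P. Grassberger, M. Paczuski, EPL **97**, 16006 (2012).
3. M. Molloy, *Sets that are connected in two random graphs*, Random Struct. Alg. **45**, 498 (2014).
4. M. Jerrum, T. Makai, *The size of the giant joint component in a binomial random double graph*, arXiv:1906.09977.
5. K. Zhao, G. Bianconi, *Percolation on interacting, antagonistic networks*, J. Stat. Mech. P05005 (2013).
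6. K. Zhao, G. Bianconi, *Percolation on interdependent networks with a fraction of antagonistic interactions*, arXiv:1304.3597.
7. B. Kotnis, J. Kuri, *Percolation on networks with antagonistic and dependent interactions*, arXiv:1406.2106.
8. S. Watanabe, Y. Kabashima, *Resilience of antagonistic networks with regard to the effects of initial failures and degree-degree correlations*, arXiv:1605.05442.
9. H. Sun, F. Radicchi, J. Kurths, G. Bianconi, Nat. Commun. **14**, 1308 (2023).
10. H. Jang, G. Bianconi, B. Min, *Feedback percolation on complex networks*, arXiv:2603.22089.
11. B. Derrida, Y. Pomeau, Europhys. Lett. **1**, 45 (1986).
12. M. Weigt, H. Zhou, *Message passing for vertex covers*, arXiv:cond-mat/0605190.
13. D. J. Aldous, A. Bandyopadhyay, Ann. Appl. Probab. **15**, 1047 (2005).
14. T. Johnson, M. Podder, F. Skerman, Random Struct. Alg. **56**, 796 (2020).
15. O. Cooley, J. Lee, J. B. Ravelomanana, *Warning Propagation: stability and subcriticality*, arXiv:2111.15577.
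16. S. Marcus, A. M. Turner, G. Bunin, B. Derrida, *Fixed points of Boolean networks with sparse connections*, arXiv:2603.01008.
17. D. Gamarnik, M. Sudan, Ann. Probab. **45**, 2353 (2017).
18. W.-K. Chen, D. Gamarnik, D. Panchenko, M. Rahman, Ann. Probab. **47**, 1587 (2019).
19. S. Gong, B. Huang, S. Li, M. Sellke, *Stable algorithms cannot reliably find isolated perceptron solutions*, arXiv:2604.00328.
20. M. Biskup, L. Chayes, S. A. Smith, Random Struct. Alg. **31**, 354 (2007).
21. R. van der Hofstad, *Random Graphs and Complex Networks*, Vol. 2 (Cambridge University Press, 2024).
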